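\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.4cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theo]{Remark}

\title{The Mirror Lemma and non-repetitive colorings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bar\'at and Wood showed that a tree of maximum degree $\Delta$ needs between $\Delta+1$ and $4\Delta$ colors in a walk-non-repetitive coloring. We prove that the worst case is $\Delta+\Theta(\sqrt\Delta)$. In particular, $(1+o(1))\Delta$ colors always suffice, while $\Delta+O(1)$ colors do not. The upper bound comes from a general statement on building words while forbidding few letters at each step. The same tools show that the largest non-repetitive chromatic index of such a tree lies between $1.64\Delta$ and $1.99\Delta$ for large $\Delta$. The previous bounds were about $1.618\Delta$ and $3\Delta$.
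\end{abstract}

\tableofcontents

\section{Introduction}

Color the vertices of a graph $G$, walk along its edges, and write down the colors encountered. How many colors are needed to keep this record from being the same sequence twice in a row? Going twice around a closed walk always produces such a record, so that case has to be set aside. A walk $v_1\ldots v_{2t}$ is \emph{repetitively colored} if $v_i$ and $v_{t+i}$ have the same color for all $1\le i\le t$, and \emph{boring} if $v_i=v_{t+i}$ for all these $i$. A coloring is \emph{non-repetitive} if no path is repetitively colored. It is \emph{walk-non-repetitive} if every repetitively colored walk is boring. The least number of colors in a walk-non-repetitive coloring of $G$ is denoted by $\sigma(G)$.

These notions descend from the square-free words of Thue \cite{Thue} and their extension to graphs by Alon \emph{et al.} \cite{AGHR}. For trees the basic result is the following.

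\begin{theo}[Bar\'at \& Wood \cite{BW}]\label{theo:BW}
A coloring of a tree $T$ is walk-non-repetitive if and only if it is non-repetitive and any two distinct vertices at distance at most $2$ have different colors. If $T$ has maximum degree $\Delta\ge1$, then $\Delta+1\le\sigma(T)\le4\Delta$.
\end{theo}

Each of the two conditions is well understood by itself. The first can be met with $4$ colors \cite{Bresar}, and the second with $\Delta+1$. The bound $4\Delta$ multiplies these costs, and to our knowledge it has not been improved. This leaves open the asymptotic behavior of $\sigma$ on trees, and in particular whether $\Delta+O(1)$ colors always suffice (see the survey \cite[Section 4.1]{Wood}). We answer both questions.

\begin{theo}\label{theo:main}
Let $\sigma_\Delta$ be the maximum of $\sigma(T)$ over all finite trees $T$ of maximum degree at most $\Delta$. Then, as $\Delta\to\infty$,
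$$\Delta+\left(\sqrt{2\ln2-1}-o(1)\right)\sqrt\Delta\;\le\;\sigma_\Delta\;\le\;\Delta+2\sqrt\Delta+O(\Delta^{2/5}).$$
\end{theo}

The square root arises as follows. Suppose that a vertex $z$ of a rooted tree has color $c$, and that both a word $x$ and its reversal can be read going down from $z$, along different branches. Then $x$ cannot be followed by $c$, as that would create a path colored $xcxc$. If there are only $C$ spare colors, then most words shorter than a small multiple of $\Delta/C$ can be read in both directions. Hence about $\Delta/C$ ancestors of a typical vertex take a color away from its children, which forces $C=\Omega(\Delta/C)$. For the upper bound we must keep the number of such ancestors small on \emph{every} branch, however long.

Section \ref{sec:ML} states the lemma on words that achieves this, and Section \ref{sec:proof} proves it. Section \ref{sec:app} contains the applications. There we prove Theorem \ref{theo:main}, and we also improve both known bounds for non-repetitive \emph{edge} colorings of trees.

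\section{The Mirror Lemma}\label{sec:ML}

Let $A$ be an alphabet of $q$ letters, and let $A^*$ be the set of finite words over $A$. We write $|x|$ for the length of a word $x$ and $x^R$ for its reversal. A \emph{factor} of a word is a block of consecutive letters. A \emph{square} is a word $xx$ with $x$ non-empty. Two words \emph{diverge} if they do not begin with the same letter. This includes the case when one of them is empty.

\begin{defn}
A \emph{rule} is a map $F$ that assigns to every $w\in A^*$ a set $F(w)\subseteq A$ of letters \emph{forbidden} after $w$. Let $L(F)$ be the set of words $a_1\ldots a_n$ such that $a_i\notin F(a_1\ldots a_{i-1})$ for all $i$. The \emph{size} of $F$ is the maximum of $|F(w)|$ over $w\in L(F)$.
\end{defn}

The set $L(F)$ contains the empty word and is closed under taking prefixes. If $F$ has size at most $C$, then every word of $L(F)$ has at least $q-C$ one-letter extensions in $L(F)$. Rules can be combined by taking pointwise unions. We have $L(F\cup F')=L(F)\cap L(F')$, and the size of $F\cup F'$ is at most the sum of the two sizes. By a \emph{factor of $L(F)$} we mean a factor of one of its words.

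\begin{theo}[Mirror Lemma]\label{theo:ML}
For all sufficiently large $q$ there is a rule $F$ of size at most $2\sqrt q+O(q^{2/5})$ with the following properties.
\begin{enumerate}
\item[(i)] $L(F)$ has no factor $aa$ or $aba$ with $a,b\in A$.
\item[(ii)] If $c\in A$, the words $hcu$ and $hcv$ belong to $L(F)$, and $u$ and $v$ diverge, then $u^Rcv$ is not a square.
\end{enumerate}
\end{theo}

\section{Proof of the Mirror Lemma}\label{sec:proof}

A violation of (ii) will give a factor $yxy$ such that $x^R$ is also a factor. We use three rules: one for short $x$ and $|y|\ge2$, one for long $x$, and one for short $x$ and $|y|=1$. Only the last one contributes to the term $2\sqrt q$.

The first rule comes from a weight argument of the kind used by Miller \cite{Miller}. Pegden \cite{Pegden} used the Local Lemma to avoid nearby repetitions in a related game setting.

\begin{lemma}\label{lemma:near}
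For every integer $J\ge1$ there is a rule $F_1$ of size at most $3\sqrt{J+3}$ such that $L(F_1)$ has no factor $yxy$ with $|y|\ge2$ and $|x|\le J$. For $J=1$ there is such a rule of size at most $4$.
\end{lemma}
\begin{proof}
For $w=w_1\ldots w_n$ and $p\ge1$, let $m_p(w)$ be the largest $m\ge0$ such that $i>p$ and $w_i=w_{i-p}$ for all $n-m<i\le n$. Set $t_p=\max\{2,p-J\}$. For a parameter $\lambda\ge2$ define
$$\Phi(w)=\sum_{p\ge1}\lambda^{m_p(w)-t_p}.$$
The empty word has weight
$$\Phi_0=\frac{J+1}{\lambda^2}+\frac1{\lambda(\lambda-1)}.$$
We will choose $\lambda$ so that $\Phi_0<1$. Let $F_1(w)=\{a:\Phi(wa)\ge1\}$. Then $\Phi(w)<1$ for all $w\in L(F_1)$. If $w$ ended in $yxy$ with $|y|\ge2$ and $|x|\le J$, then $m_p(w)\ge|y|\ge t_p$ for $p=|x|+|y|$, and so $\Phi(w)\ge1$. Hence $L(F_1)$ has no such factor.

We have $m_p(wa)=m_p(w)+1$ if $p\le n$ and $a=w_{n+1-p}$, and $m_p(wa)=0$ otherwise. Therefore
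$$\Phi(wa)\le\Phi_0+\lambda\sum_{p\le n:\;w_{n+1-p}=a}\lambda^{m_p(w)-t_p}.$$
Each $p$ contributes to at most one letter $a$. So if $\Phi(w)<1$, then $|F_1(w)|<\lambda/(1-\Phi_0)$. Taking $\lambda=2\sqrt{J+3}$ gives $\Phi_0\le1/4$ and the first bound. For $J=1$, taking $\lambda=3$ gives $\Phi_0=7/18$ and $|F_1(w)|<54/11<5$.
\end{proof}

The second rule gives every long word a direction. It adapts an idea from hat guessing on complete bipartite graphs \cite{Butler, ABST}: many wrong guesses on one side leave only a few possibilities for the other side, and these can be guessed in turn.

\begin{lemma}\label{lemma:orient}
For all sufficiently large $q$ there are an integer $J=O(q^{2/3}\ln q)$ with $J\ge2$ and a rule $F_2$ of size $O(q^{1/3}\sqrt{\ln q})$ such that, whenever $|x|>J$, at most one of $x$ and $x^R$ is a factor of $L(F_2)$.
\end{lemma}
\begin{proof}
Let $r=\lceil q^{2/3}\rceil$, $n=\lceil4r\ln q\rceil$ and $J=2n+2$. Partition $A$ into $r$ classes of size at most $\lceil q/r\rceil$. For $a,b\in A$ and $1\le i\le n$, choose a class $g(a,b,i)$ uniformly and independently. For $z=z_1\ldots z_n\in A^n$ let
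$$Z(z)=\{(a,b)\in A^2:\ z_i\notin g(a,b,i)\text{ for all }i\}.$$
The probability that $|Z(z)|\ge n$ for some $z$ is at most
$$q^n\cdot q^{2n}\cdot(1-1/r)^{n^2}\le\exp(3n\ln q-n^2/r)<1.$$
Fix $g$ so that $|Z(z)|<n$ for all $z$.

Cut the positions $1,2,\ldots$ into consecutive blocks of length $n+2$. The rule $F_2$ has three parts.
\begin{enumerate}
\item In position $i+2$ of a block that begins with $ab$, forbid the class $g(a,b,i)$.
\item After any word ending in $z^R$, where $|z|=n$, forbid each $b$ such that $(a,b)\in Z(z)$ for more than $\sqrt n$ letters $a$.
\item After any word ending in $z^Rb$, where $|z|=n$ and $b\in A$, forbid each $a$ with $(a,b)\in Z(z)$.
\end{enumerate}
The second part forbids at most $\sqrt n$ letters, since $|Z(z)|<n$. After a word of $L(F_2)$ the third part also forbids at most $\sqrt n$ letters, because $b$ was not forbidden by the second part. So the size of $F_2$ is at most $\lceil q/r\rceil+2\sqrt n$.

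A factor $x$ of $L(F_2)$ with $|x|\ge2n+3$ contains a complete block $abz$, and $(a,b)\in Z(z)$ by the first part. Then $x^R$ contains $z^Rba$, which by the third part is not a factor of $L(F_2)$.
\end{proof}

From now on $q$ is large and $J$ is given by Lemma \ref{lemma:orient}. We regard $A^*$ as a tree in which $w$ is adjacent to $wa$ for every $a\in A$. We need the Lov\'asz Local Lemma \cite{EL, AS}: if each of finitely many events has probability at most $P$ and is mutually independent of all but at most $D$ of the others, and $eP(D+1)\le1$, then with positive probability none of them occurs.

\begin{lemma}\label{lemma:LLL}
Let $\xi(u)$, $u\in A^*$, be independent random variables, each with finitely many values. For every $w\in A^*$ let $B_w$ be an event determined by the $\xi(u)$ with $u$ at distance at most $2J$ from $w$. If $\Pr(B_w)\le q^{-10J}$ for all $w$, then some assignment of values avoids all the $B_w$.
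\end{lemma}
\begin{proof}
At most $(q+1)^{4J+1}$ words lie within distance $4J$ of $w$, and $B_w$ is mutually independent of the events of all other words. Since $eq^{-10J}(q+1)^{4J+1}\le1$, any finite set of the events can be avoided. The claim follows by compactness.
\end{proof}

Note that $q^{-10J}=\exp(-O(q^{2/3}\ln^2q))$.

For the third rule, let $s=\lceil\sqrt q\rceil$ and $t=\lceil q^{2/5}\rceil$. Partition $A$ into $s$ classes of size at most $\lceil q/s\rceil$, and let $\eta$ be a map that assigns a class to each word.

\begin{defn}
Let $w=hcx$, where $c\in A$, $2\le|x|\le J$, and the first and last letters of $x$ differ. Write $x^R=z_1\ldots z_j$. This occurrence of $c$ is a \emph{mirror} of $w$ if
\begin{equation}\label{eq:mirror}
z_i\notin\eta(hcz_1\ldots z_{i-1})\qquad\text{for all }2\le i\le j.
\end{equation}
Let $\mu(w)$ be the number of mirrors of $w$.
\end{defn}

\begin{lemma}\label{lemma:few}
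The map $\eta$ can be chosen so that, for every $w\in A^*$, fewer than $t$ letters $a$ satisfy $\mu(wa)\ge s+t$.
\end{lemma}
\begin{proof}
Choose the classes $\eta(u)$ uniformly and independently, and fix $w$. Consider a pair $(a,j)$ such that $wa=hcx$ with $|x|=j$, $2\le j\le J$, and the first letter of $x$ is not $a$. Every word at which \eqref{eq:mirror} evaluates $\eta$ begins with $hca$. Here $hc$ is a prefix of $w$, but $hca$ is not. So such a word determines $hc$, as its longest common prefix with $w$, and hence it determines $j$ and $a$. Thus different pairs $(a,j)$ use disjoint sets of variables. For a given pair, \eqref{eq:mirror} involves $j-1$ distinct variables and holds with probability $(1-1/s)^{j-1}$.

It follows that the variables $\mu(wa)$, $a\in A$, are independent. Each is a sum of independent indicators, with mean at most $\sum_{j\ge2}(1-1/s)^{j-1}<s$. Since $t\le s$, Chernoff's bound gives $\Pr(\mu(wa)\ge s+t)\le\exp(-t^2/(3s))$. Let $B_w$ be the event that $\mu(wa)\ge s+t$ for at least $t$ letters $a$. Then
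$$\Pr(B_w)\le q^t\exp\left(-\frac{t^3}{3s}\right)=\exp\left(-\Omega(q^{7/10})\right)\le q^{-10J}.$$
All the variables involved lie within distance $2J$ of $w$, so Lemma \ref{lemma:LLL} applies.
\end{proof}

Fix such an $\eta$. Let $F_3(w)$ consist of
\begin{itemize}
\item the class $\eta(w)$;
\item the letters $a$ with $\mu(wa)\ge s+t$;
\item the letters that occur as mirrors of $w$;
\item the last two letters of $w$ (all of its letters if $|w|<2$).
\end{itemize}
By the second item, every $w\in L(F_3)$ has $\mu(w)<s+t$. So the size of $F_3$ is at most $\lceil q/s\rceil+t+(s+t)+2$.

We can now finish the proof of Theorem \ref{theo:ML}. Let $F=F_1\cup F_2\cup F_3$, where $F_1$ is taken with the present value of $J$. The size of $F$ is at most $2\sqrt q+O(q^{2/5})$, and (i) holds by the last item.

Suppose that (ii) fails. Since $u^Rcv$ has even length, $|u|\ne|v|$. The reversal $v^Rcu$ is also a square, so we may assume that $|u|<|v|$. Put $x=u^R$. Each half of the square is $xy$ for some non-empty word $y$ that begins with $c$, and therefore $cv=yxy$. Both $x$ and $x^R=u$ are factors of $L(F)$, so $|x|\le J$ by Lemma \ref{lemma:orient}. Then $|y|=1$ by Lemma \ref{lemma:near}, that is, $v=xc$. By (i), $|x|\ge2$.

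The first letter of $x$ is the first letter of $v$, and the last letter of $x$ is the first letter of $u$. These letters differ, because $u$ and $v$ diverge. Since $hcx^R\in L(F_3)$, the first item of $F_3$ gives \eqref{eq:mirror}. So $c$ is a mirror of $hcx$ and is forbidden after $hcx$. This contradicts $hcv=hcxc\in L(F)$, and Theorem \ref{theo:ML} is proved.

\section{Applications}\label{sec:app}

All our colorings are obtained in the same way. Let $T$ be a rooted tree in which every vertex has at most $k$ children, and let $F$ be a rule of size at most $q-k$. Label the root with a non-empty word of $L(F)$. Then, going down the tree, label the children of each vertex with distinct one-letter extensions of its label that lie in $L(F)$. To color the vertices, give each vertex the last letter of its label. To color the edges, give each edge the last letter of the label of its lower end.

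\subsection{A first example: edge colorings with $2\Delta+7$ colors}

An edge coloring is \emph{non-repetitive} if the colors along a path never form a square. The least number of colors in such a coloring of $T$ is denoted by $\pi'(T)$.

Consider a path in the edge coloring described above, and let $h$ be the label of its highest vertex. The ends of the path have labels $hu$ and $hv$, where $u$ and $v$ diverge and, say, $|u|\le|v|$. The path reads $u^Rv$. If this is a square, then with $x=u^R$ we get a word $y$ such that
\begin{equation}\label{eq:edge}
hx^R\in L(F),\qquad hyxy\in L(F),\qquad\text{and $y$ is non-empty or $|x|\ge2$.}
\end{equation}
The last condition holds because $u$ and $v$ diverge.

Lemma \ref{lemma:near} alone now gives the following bound. Using a cyclic order of the colors to tell ascending paths from descending ones is an idea of K\"undgen and Talbot \cite{KT}.

\begin{theo}\label{theo:toy}
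Every tree $T$ of maximum degree $\Delta$ satisfies $\pi'(T)\le2\Delta+7$.
\end{theo}
\begin{proof}
Let $A=\mathbb Z_{2\Delta+7}$. After a letter $a$ allow only $a+1,\ldots,a+\Delta+3$, and add the rule of Lemma \ref{lemma:near} with $J=1$. Every word of the resulting language has at least $\Delta-1$ extensions, which is enough if we root $T$ at a leaf. The language has no factor $aa$, and $ab$ and $ba$ are never both factors. So in \eqref{eq:edge} we must have $|x|\le1$, and then $|y|\ge2$. This contradicts Lemma \ref{lemma:near}.
\end{proof}

\subsection{Walk-non-repetitive colorings}

\begin{proof}[Proof of the upper bound in Theorem \ref{theo:main}]
Let $q=\lceil\Delta+2\sqrt\Delta+K\Delta^{2/5}\rceil$. If $K$ is a large enough constant and $\Delta$ is large, then the rule of Theorem \ref{theo:ML} has size at most $q-\Delta$. Root $T$ anywhere and color its vertices using this rule.

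Siblings have different colors by construction. By (i), the color of a vertex differs from the colors of its parent and its grandparent. Now consider a path whose highest vertex has label $hc$. Its ends have labels $hcu$ and $hcv$, where $u$ and $v$ diverge. The path reads $u^Rcv$, which by (ii) is not a square. By Theorem \ref{theo:BW}, the coloring is walk-non-repetitive.
\end{proof}

\subsection{The square root is necessary}

\begin{proof}[Proof of the lower bound in Theorem \ref{theo:main}]
Fix $0<\gamma<\sqrt{2\ln2-1}$ and let $\Delta$ be large. Set
$$k=\Delta-1,\qquad C=\lfloor\gamma\sqrt k\rfloor,\qquad q=k+C,\qquad N=\left\lfloor\frac{\ln2}{\gamma}\sqrt k\right\rfloor.$$
Let $T$ be the complete $k$-ary tree of height $N+1$. Suppose that $T$ has a walk-non-repetitive coloring $\varphi$ from a set of $q$ colors. Siblings have different colors, so exactly $C$ colors are missing from the children of each internal vertex.

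Let $v_0v_1\ldots v_N$ be a uniformly random descending path from the root. For $i<i'$ we have
\begin{equation}\label{eq:coll}
\Pr\left(\varphi(v_i)=\varphi(v_{i'})\right)\le1/k,
\end{equation}
because, given the earlier vertices, $\varphi(v_{i'})$ is uniform on $k$ colors.

For $2\le j\le N$ let $z=v_{N-j}$ and $x=\varphi(v_{N-j+1})\ldots\varphi(v_N)$. Let $W$ be the set of words read along the descending paths with $j$ vertices that start at a child of $z$. Then $|W|=k^j$, and, given $z$, the word $x$ is uniform in $W$. Both $W$ and the set of its reversals lie in a set of $q^j$ words, so they have at least $2k^j-q^j$ words in common. Thus
$$\Pr(x^R\in W)\ge2-(q/k)^j\ge2-e^{\gamma j/\sqrt k}.$$

Call $j$ \emph{reflecting} if $x^R\in W$ and the first and last letters of $x$ differ. In that case the path that spells $x^R$ starts at a child of $z$ other than $v_{N-j+1}$. Climbing this path to $z$ and then descending to $v_N$, we read $x\,\varphi(z)\,x$. Hence $\varphi(z)$ is missing from the children of $v_N$.

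So $C$ is at least the number of reflecting indices minus the number of pairs $i<i'$ with $\varphi(v_i)=\varphi(v_{i'})$. Taking expectations and using \eqref{eq:coll}, we get
$$C\ge\sum_{j=2}^N\left(2-e^{\gamma j/\sqrt k}-\frac1k\right)-\frac{N^2}k=\sqrt k\int_0^{(\ln2)/\gamma}\left(2-e^{\gamma\tau}\right)d\tau-O(1)=\frac{2\ln2-1}{\gamma}\sqrt k-O(1).$$
For large $k$ this contradicts $C\le\gamma\sqrt k$. Therefore $\sigma(T)>k+C$.
\end{proof}

\subsection{Edge colorings with fewer than $2\Delta$ colors}

Let $\pi'_\Delta$ be the maximum of $\pi'(T)$ over finite trees of maximum degree at most $\Delta$. Alon \emph{et al.} \cite{AGHR} proved that $\pi'_\Delta\le4(\Delta-1)$. Sudeep and Vishwanathan \cite{SV} showed that $\pi'_\Delta>\frac{1+\sqrt5}2(\Delta-1)$, and K\"undgen and Talbot \cite{KT} lowered the upper bound to $3\Delta-2$. Theorem \ref{theo:toy} might suggest that the correct coefficient is $2$. It is not.

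\begin{theo}\label{theo:edge}
For all sufficiently large $\Delta$ we have $1.64\Delta\le\pi'_\Delta\le1.99\Delta$.
\end{theo}

\begin{proof}[Proof of the upper bound]
Let $q=\lfloor1.99\Delta\rfloor$. Fix a tournament on $A$ with the following property: for any $i\le3$ distinct letters and any prescribed directions, $(2^{-i}+o(1))q$ letters are joined to them in these directions. A random tournament has this property with high probability. Call a pair $ab$ of consecutive letters \emph{backward} if $b\to a$. We will allow all forward steps and a few backward ones.

Let $\beta=1/24$, and let $\xi(u)$, $u\in A^*$, be independent indicators with mean $\beta$. A letter $d$ is \emph{available} after a word $w$ ending in $ab$ if
$$b\to d,\qquad\text{or}\qquad d\to b,\ \ d\to a\ \text{ and }\ \xi(wd)=1.$$
A word is available after $h$ if its letters are available one after another.

Let $x=x_1\ldots x_j$ have distinct letters, where $j\ge2$. If $j=2$, call $x$ \emph{weak} when it is backward. If $j\ge3$, call $x$ weak when it has fewer backward pairs than $x^R$, or equally many and $x_1\to x_j$. Exactly one of $x$ and $x^R$ is weak, and together they have $j-1$ backward pairs.

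Suppose that $|w|\ge J+2$ and that the last $J+2$ letters of $w$ are distinct. Let $d$ be a letter different from all of these. Say that $d$ is \emph{lost at length $j$}, where $2\le j\le J$, if $d$ is available after $w$ and $wd=hx$, where $|x|=j$, $x$ is weak, and $x^R$ is available after $h$. Call $d$ \emph{good} if it is available after $w$ and is not lost at any length.

Write the last three letters of $w$ as $zab$. Up to an additive $o(1)$, the expected proportion of available letters is $1/2+\beta/4$. We bound the expected proportion of lost letters to the same accuracy.

\textsc{Case 1:} $j=2$. Here $x=bd$ is backward, so $d\to b$, $d\to a$ and $\xi(wd)=1$. As $h$ ends in $a$, we also need $\xi(hd)=1$. The proportion is at most $\beta^2/4$.

\textsc{Case 2:} $j=3$. Here $x=abd$ and $h$ ends in $z$. Suppose first that $b\to a$. Then $x$ is weak only if $b\to d$ and $a\to d$. For $x^R=dba$ to be available we need $\xi(hdb)=1$, and also $z\to d$ or $\xi(hd)=1$. The proportion is at most $\beta/8+\beta^2/8$. If instead $a\to b$, then we need $\xi(hdba)=1$ and, depending on the direction between $b$ and $d$, either $\xi(wd)=1$ or $\xi(hdb)=1$. The proportion is then at most $\beta^2$, which is smaller.

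\textsc{Case 3:} $j\ge4$. The word $x^R$ has at least $\lceil(j-1)/2\rceil$ backward pairs. Each requires its own indicator, different from $\xi(wd)$, to equal $1$. The total over all such $j$ is at most
$$\left(\frac12+\frac\beta4\right)\frac{2\beta^2}{1-\beta}<\frac98\beta^2.$$

Thus the expected proportion of good letters is at least
$$\frac12+\frac\beta8-\frac32\beta^2-o(1)=\frac{193}{384}-o(1).$$
Whether $d$ is good depends only on the variables $\xi(u)$ such that $u$ is within distance $2J$ of $w$ and $d$ is the letter of $u$ that follows its longest common prefix with $w$. So these events are independent for different $d$. By Hoeffding's inequality, the number of good letters falls more than $q^{9/10}$ below its mean with probability at most $\exp(-2q^{4/5})\le q^{-10J}$. By Lemma \ref{lemma:LLL}, we can fix $\xi$ so that every such $w$ has at least $(193/384-o(1))q$ good letters.

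Let $F_4$ forbid the last $J+2$ letters of every word (all of its letters if it is shorter). After a word $w$ as above, let it also forbid every letter that is not good. Put $F=F_1\cup F_2\cup F_4$. The rules $F_1$ and $F_2$ have size $o(q)$, and $1.99\cdot193/384>1$. So every word of $L(F)$ has at least $\Delta$ extensions. Color the edges of $T$ using $F$, with a root label of length $J+2$.

Suppose that \eqref{eq:edge} holds, where $|h|\ge J+2$. By Lemmata \ref{lemma:orient} and \ref{lemma:near}, $|x|\le J$ and $|y|\le1$. Any $J+3$ consecutive letters of a word in $L(F)$ are distinct, so $y$ is empty. Hence $|x|\ge2$ and both $hx$ and $hx^R$ lie in $L(F)$. In particular, both $x$ and $x^R$ are available after $h$. One of them is weak, so its last letter was lost and therefore forbidden. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound]
As in \cite{SV}, we count in the complete $k$-ary tree of height $3$, where $k=\Delta-1$. Take a non-repetitive coloring of its edges with $k+C$ colors. The edges at any vertex have distinct colors. Let $S$ be the set of colors at the root. Let $S_a$ and $S_{ab}$ be the sets of colors on the edges going down from the vertices reached by reading $a$ and $ab$, respectively. Put
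$$O_a=S_a\setminus S,\qquad I_b=\{a\in S:b\in O_a\},\qquad M=\sum_{a\in S}|O_a|=\sum_{b\notin S}|I_b|.$$

For distinct $a,a'\in S$ we cannot have both $a'\in S_a$ and $a\in S_{a'}$, since that gives a path colored $a'aa'a$. Also $a\notin S_a$. Hence $M\ge k^2/2$, and in particular $C>0$. The same argument one level lower gives
$$\sum_{b\in O_a}|O_a\setminus S_{ab}|\ge\binom{|O_a|}2.$$
For distinct $a,a'\in I_b$ we cannot have both $a'\in S_{ab}$ and $a\in S_{a'b}$, since that gives a path colored $a'baa'ba$. Hence
$$\sum_{a\in I_b}|I_b\setminus S_{ab}|\ge\binom{|I_b|}2.$$

The sets $O_a$ and $I_b$ are disjoint, and exactly $C$ colors are missing from $S_{ab}$. Summing over the $M$ pairs $(a,b)$ with $b\in O_a$ and using convexity, we obtain
$$CM\ge\sum_{a\in S}\binom{|O_a|}2+\sum_{b\notin S}\binom{|I_b|}2\ge\frac{M^2}{2k}+\frac{M^2}{2C}-M.$$
Thus $C+1\ge\frac{k^2}4\left(\frac1k+\frac1C\right)$, which gives $C\ge\left(\frac{1+\sqrt{17}}8-o(1)\right)k$. It remains to note that $(1+\sqrt{17})/8>0.64$.
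\end{proof}

\begin{remk}
Theorem \ref{theo:main} determines $\sigma_\Delta-\Delta$ up to a constant factor. We have not determined the coefficient of $\sqrt\Delta$, for which our bounds are about $0.62$ and $2$. Theorem \ref{theo:edge} narrows the range for $\pi'_\Delta/\Delta$ but does not close it.
\end{remk}

\end{document}
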